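\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lV}{\underline{V}}
\newcommand{\uV}{\overline{V}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Unitary Developments and Tail Asymptotics of Signature for General Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Lyons' extension theorem, the $n$-th iterated integral of a $p$-rough path is at most $C^n/(n/p)!$. Matching lower bounds have been available for special classes: paths of finite length, Brownian motion and pure rough paths. We prove a lower bound for every tree-reduced weakly geometric rough path in $\R^d$ and every real $p\geqslant1$. It shows that Lyons' rate is attained whenever the lower local $p$-variation is positive. For planar quasi-arcs, the signature tail is comparable to the upper Minkowski content. The proof combines a Bernstein inequality for unitary developments with harmonic analysis on compact groups.

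By a separate argument, we show that the decay of the time-augmented signature of any H\"older rough path determines its variation index exactly. For scalar signals we obtain an explicit formula for the tail, with a logarithmic correction.
\end{abstract}

\tableofcontents

\section{Introduction}

A path $X:[0,1]\to\R^d$ acts on a linear system $dY_t=\sum_jY_tB_j\,dX^j_t$ through its iterated integrals
\[
X^n=\int_{0<t_1<\cdots<t_n<1}dX_{t_1}\otimes\cdots\otimes dX_{t_n}.
\]
Together these form the \textit{signature}, which determines a weakly geometric rough path up to tree-like equivalence \cite{HL10,BGLY16}. A basic estimate of Lyons \cite{Lyons98} says that finite $p$-variation forces the decay $\|X^n\|\leqslant C^n/(n/p)!$.

Much less is known in the opposite direction. Boedihardjo, Geng and Souris \cite{BGS20} considered the quantity
\begin{equation}\label{eq:Lp}
L_p(\X)\triangleq\limsup_{n\to\infty}\big((n/p)!\,\|X^n\|\big)^{p/n},
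\end{equation}
and suggested that it reflects a \textit{local} $p$-variation of the path, computed along partitions of vanishing mesh. This leads to the following problem.

\medskip
\noindent\textit{Question: For a general rough path, does roughness prevent the signature from decaying faster than Lyons' rate, and is $L_p(\X)$ controlled by local $p$-variation?}
\medskip

The answers known to us concern three classes of paths. For paths of finite length, $L_1$ is the length of the reduced path. This was proved under regularity assumptions in \cite{HL10,LX17,BG23}, and recently in general by Medwed \cite{Medwed26}. For Brownian motion, $L_2$ is a constant multiple of the quadratic variation \cite{BG19}. For a pure rough path $\exp(tl)$ of degree $m$, it was shown in \cite{BGS20} that $L_m$ is comparable to the local $m$-variation, and Li and Gao \cite{LG26} have since proved equality. In all three cases $p$ is an integer, and the proofs rely on a variation measure, on stochastic calculus, or on a one-parameter group.

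In the present paper we treat arbitrary rough paths and arbitrary $p$. Let $\lV_p(\X)$ and $\uV_p(\X)$ be the lower and upper limits of the $p$-variation sums as the mesh tends to zero. Our main result (Theorem \ref{thm:main}) states that every tree-reduced weakly geometric $p$-rough path satisfies
\begin{equation}\label{eq:intro}
c\,\lV_p(\X)\left(\frac{\lV_p(\X)}{\uV_p(\X)}\right)^{a}\leqslant L_p(\X)\leqslant C\,\uV_p(\X).
\end{equation}
Here $a=0$ if $p<2$, and $a$ is any number greater than $\lfloor p\rfloor-1$ otherwise. The constants depend only on $p,d,a$. In particular, Lyons' rate is attained as soon as $\lV_p(\X)>0$. The lower bound would be false with $\uV_p$ in place of $\lV_p$ (Example \ref{ex:W}).

Behind (\ref{eq:intro}) is a statement at each small scale: \textit{the growth of the signature bounds the number of steps needed to measure the path with a ruler of length $\eps$} (Theorem \ref{thm:cover}). For curves of bounded turning this bound can be reversed. We deduce that for every planar quasi-arc, $L_p$ is comparable to the $p$-dimensional upper Minkowski content (Corollary \ref{cor:quasi}).

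When time is recorded as an extra coordinate, no condition on $\lV_p$ is needed to recover the exponent. For every H\"older rough path, the time-augmented signature satisfies
\[
\limsup_{n\to\infty}\frac{n\log n}{-\log\|\widehat X^n\|}=\inf\{p\geqslant1:\X\text{ has finite }p\text{-variation}\}
\]
(Theorem \ref{thm:index}). For scalar signals we also compute the exact constant in the tail (Theorem \ref{thm:scalar}).

Our main argument differs from the development arguments of \cite{HL10,BG19,BGS20}, which look for a development that grows quickly. We use unitary developments, which do not grow at all, and we examine their \textit{derivatives}. A Bernstein inequality bounds these by the logarithmic growth of the signature. On the other hand, by perturbing the regular representation of a compact group, we realise as such a derivative the length of the shortest route that stays near the developed path. This length is insensitive to the cancellations in the signature.

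The individual tools have earlier sources. Unitary developments were used to separate signatures by Chevyrev and Lyons \cite{CL16}, and their derivatives have been estimated from above in \cite{LLN26}. The Bernstein inequality comes from the classical two-constants theorem. Measuring a distance by a commutator is familiar from Connes' distance formula \cite{Connes94}. The positivity argument for time-augmented paths extends the transfer matrix expansion of the continuum random field Ising chain (cf.\ \cite{MW68,CGH23}).

Two limitations should be stated. The constants in (\ref{eq:intro}) are not sharp, so the exact formulae of \cite{Medwed26,LG26} are not contained in it. Also, we do not know whether one can take $a=0$ when $p\geqslant2$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:notions} fixes notation and states the results, and Section \ref{sec:examples} illustrates them. Section \ref{sec:proof} proves the main theorem and its consequences for curves of bounded turning. Section \ref{sec:time}, which is independent of Section \ref{sec:proof}, treats time-augmented paths. Two elementary lemmas are proved in the appendix.

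\section{Notions from rough path theory and statement of main results}\label{sec:notions}

\subsection{Rough paths and their signatures}

We equip $(\R^d)^{\otimes n}$ with the $l^1$-norm in the basis of words, which is the projective norm associated with the $l^1$-norm on $\R^d$. For any other norm on $\R^d$ and any reasonable tensor norms, an Auerbach basis shows that the norms on level $n$ change by a factor of at most $d^n$. Hence only Theorem \ref{thm:scalar} depends on our choice. The letters $c,C$ denote positive constants which may change from line to line.

Let $q\geqslant1$ and let $\X$ be a weakly geometric $q$-rough path on $[0,1]$. Write $\XX_{s,t}=(1,X^1_{s,t},X^2_{s,t},\dots)$ for its Lyons extension, $X^w_{s,t}$ for the coefficient of a word $w$, and $X^n=X^n_{0,1}$. For $m\geqslant1$ put
\[
\rho_m(s,t)\triangleq\max_{1\leqslant l\leqslant m}\|X^l_{s,t}\|^{1/l},\qquad
r(s,t)\triangleq\sup_{\mathcal P}\Big(\sum_{t_i\in\mathcal P}\rho_{\lfloor q\rfloor}(t_{i-1},t_i)^q\Big)^{1/q},
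\]
where $\mathcal P$ runs over partitions of $[s,t]$. We think of $\rho_m$ as the \textit{chord} and of $r$ as the \textit{size} of a piece of the path. By Chen's identity, and since inversion of a group-like element preserves the norm of each level, $\rho_m$ is a pseudometric on $[0,1]$. The function $r^q$ is continuous and superadditive.

We use two standard facts (\cite{Lyons98} and \cite[Chapters 8 and 9]{FV10}).
\begin{enumerate}
\item[(F1)] The extension $\XX$ is the unique multiplicative one with finite $q$-variation at every level. There is $C_q\geqslant1$ such that
\begin{equation}\label{eq:Lyons}
\|X^n_{s,t}\|\leqslant\frac{(C_q\,r(s,t))^n}{(n/q)!},\qquad n\geqslant1.
\end{equation}
\item[(F2)] There is a sequence of Lipschitz paths, with uniformly bounded sizes $r(0,1)$, whose signatures over $[s,t]$ converge to $\XX_{s,t}$ at every level, uniformly in $s,t$.
\end{enumerate}
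We call $\X$ \textit{tree-reduced} if $\XX_{s,t}\neq1$ whenever $s<t$. By \cite{BGLY16}, every non-trivial signature is the signature of a tree-reduced path, which is unique up to reparametrization.

For a tensor series $g=(g^n)_{n\geqslant0}$ set $\|g\|_\lambda\triangleq\sum_n\lambda^n\|g^n\|$. This norm is submultiplicative. The \textit{growth function} of the signature is
\[
\Theta(\lambda)\triangleq\log\|\XX_{0,1}\|_\lambda\geqslant0.
\]
Grouping terms according to $\lfloor n/q\rfloor$ gives
\begin{equation}\label{eq:ML}
\sum_{n\geqslant0}\frac{x^{n/q}}{(n/q)!}\leqslant C(1+x)e^x,\qquad x\geqslant0.
\end{equation}
Hence (\ref{eq:Lyons}) implies, with $C$ depending only on $q$,
\begin{equation}\label{eq:local}
\log\|\XX_{s,t}\|_\lambda\leqslant C\big(1+\lambda^qr(s,t)^q\big).
\end{equation}
The functional (\ref{eq:Lp}) makes sense for every $p>0$, and by Lemma \ref{lem:type},
\begin{equation}\label{eq:type}
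L_p(\X)=\limsup_{\lambda\to\infty}\lambda^{-p}\,\Theta(\lambda).
\end{equation}
By Stirling's formula, the \textit{order} of the signature is
\[
\mathrm{ord}(\X)\triangleq\inf\{p>0:L_p(\X)<\infty\}=\limsup_{n\to\infty}\frac{n\log n}{-\log\|X^n\|}.
\]

\subsection{Local variation and formulation of the main result}

\begin{defn}
For a $p$-rough path $\X$ and $m\geqslant1$, put
\[
\lV_{p,m}^\delta\triangleq\inf_{\mathrm{mesh}(\mathcal P)\leqslant\delta}\sum_{t_i\in\mathcal P}\rho_m(t_{i-1},t_i)^p,\qquad
\uV_p^\delta\triangleq\sup_{\mathrm{mesh}(\mathcal P)\leqslant\delta}\sum_{t_i\in\mathcal P}\rho_{\lfloor p\rfloor}(t_{i-1},t_i)^p,
\]
where $\mathcal P$ runs over partitions of $[0,1]$. Their monotone limits as $\delta\downarrow0$ are denoted by $\lV_{p,m}(\X)$ and $\uV_p(\X)$. We call $\lV_p(\X)\triangleq\lV_{p,\lfloor p\rfloor}(\X)$ and $\uV_p(\X)$ the \textit{lower} and \textit{upper local $p$-variation}.
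\end{defn}

All these quantities are finite, by (\ref{eq:Lyons}).

\begin{thm}\label{thm:main}
Let $p\geqslant1$ and let $\X$ be a tree-reduced weakly geometric $p$-rough path in $\R^d$. Then
\[
L_p(\X)\leqslant C\,\uV_p(\X)\qquad\text{and}\qquad \lV_{p,1}(\X)\leqslant C\,L_p(\X),
\]
with $C$ depending only on $p,d$. Moreover, for every $m\geqslant2$ and $0<\beta<1/m$,
\[
\lV_{p,m}(\X)\leqslant C\,L_p(\X)^\beta\,\uV_p(\X)^{1-\beta},
\]
with $C$ depending only on $p,d,m,\beta$.
\end{thm}

Taking $m=\lfloor p\rfloor$ and $a=1/\beta-1$ gives (\ref{eq:intro}), whose left side is read as zero if $\uV_p=0$.

The lower bounds follow from the next theorem, in which the exponent $q$ need not be optimal for the path. For an integer $k\geqslant q$, define the regularized growth function
\[
\Theta_k(\lambda)\triangleq\sup_{\mu\geqslant\lambda}\,(\lambda/\mu)^k\big(1+\Theta(\mu)\big).
\]
It is finite by (\ref{eq:local}), and $\Theta_k(R\lambda)\leqslant R^k\Theta_k(\lambda)$ for $R\geqslant1$.

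\begin{thm}\label{thm:cover}
Let $\X$ be a tree-reduced weakly geometric $q$-rough path in $\R^d$. Fix integers $m\geqslant1$ and $k\geqslant q$, and let $0<\beta<1/m$. There is a constant $C=C(d,q,m,k,\beta)$ with the following property. For every $\delta>0$ and all sufficiently small $\eps>0$, the interval $[0,1]$ can be covered by at most $C\,\Theta_k(1/\eps)$ closed intervals $[s,t]$, each satisfying
\[
t-s\leqslant\delta,\qquad \|X^1_{s,t}\|\leqslant\eps,\qquad \rho_m(s,t)\leqslant\eps^\beta\,r(s,t)^{1-\beta}.
\]
\end{thm}

\subsection{Curves of bounded turning and time-augmented paths}

Let $N(\eps)$ be the least number of intervals $[s,t]$ with $r(s,t)\leqslant\eps$ that cover $[0,1]$. If the size of each short piece is controlled by its chord, we can identify the growth of the signature at all scales.

\begin{thm}\label{thm:turning}
Let $\X$ be a tree-reduced weakly geometric $q$-rough path in $\R^d$. Suppose that for some $m,K$ and $\delta>0$ we have $r(s,t)\leqslant K\rho_m(s,t)$ whenever $0\leqslant t-s\leqslant\delta$. Then
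\[
c\,N(1/\lambda)\leqslant\Theta(\lambda)\leqslant C\,N(1/\lambda)
\]
for all large $\lambda$, where $c,C$ depend only on $d,q,m,K$.
\end{thm}

A \textit{$K$-quasi-arc} is a continuous injective map $\gamma:[0,1]\to\R^2$ such that $\mathrm{diam}\,\gamma([s,t])\leqslant K|\gamma_t-\gamma_s|$ for all $s<t$, in the Euclidean metric. Let $\Gamma_\eps$ be the $\eps$-neighbourhood of its image.

\begin{cor}\label{cor:quasi}
A $K$-quasi-arc has finite $q$-variation for some $q<2$, so that its signature is canonically defined. For all large $\lambda$,
\[
c\,\lambda^2\,\mathrm{Area}(\Gamma_{1/\lambda})\leqslant\Theta(\lambda)\leqslant C\,\lambda^2\,\mathrm{Area}(\Gamma_{1/\lambda}),
\]
where $c,C$ depend only on $K$. Thus $L_p(\gamma)$ is comparable to the upper Minkowski content $\limsup_{\eps\to0}\eps^{p-2}\mathrm{Area}(\Gamma_\eps)$ for every $p$, and $\mathrm{ord}(\gamma)$ is the upper Minkowski dimension of the arc.
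\end{cor}

We write $\widehat\X$ for the canonical rough path lift of $(t,\X_t)$, and $\widehat X^n$, $\widehat\Theta$ for its signature components and growth function. We say that $\X$ is \textit{$1/q$-H\"older} if $\rho_{\lfloor q\rfloor}(s,t)\leqslant H|t-s|^{1/q}$ for some $H$. Every $q$-rough path has a parametrization with this property.

\begin{thm}\label{thm:index}
Let $\X$ be a $1/q$-H\"older weakly geometric rough path in $\R^d$. Then
\[
\mathrm{ord}(\widehat\X)=\inf\Big\{p\geqslant1:\ \sup_{\mathcal P}\sum_{t_i\in\mathcal P}\rho_{\lfloor q\rfloor}(t_{i-1},t_i)^p<\infty\Big\}.
\]
\end{thm}

The \textit{truncated variation} of $f:[0,1]\to\R$ (cf.\ \cite{LM13}) is
\[
\TV^\eps(f)\triangleq\sup_{\mathcal P}\sum_{t_i\in\mathcal P}\big(|f_{t_i}-f_{t_{i-1}}|-\eps\big)_+.
\]

\begin{thm}\label{thm:scalar}
Let $p>1$, and let $f:[0,1]\to\R$ be $\alpha$-H\"older for every $\alpha<1/p$. Then the signature of $(t,f_t)$ satisfies, in $[0,\infty]$,
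\[
\limsup_{n\to\infty}\,(\log n)^{p-1}\big((n/p)!\,\|\widehat X^n\|\big)^{p/n}
=\Big(\frac p{p-1}\Big)^{p-1}\limsup_{\eps\to0}\eps^{p-1}\TV^\eps(f).
\]
\end{thm}

\section{Some examples and heuristics}\label{sec:examples}

\begin{example}
For a pure rough path $\exp(tl)$ whose top component $l_m$ is non-zero, $\rho_m(s,t)^m=\|l_m\|(t-s)+o(t-s)$. So $\lV_m=\uV_m=\|l_m\|$, and (\ref{eq:intro}) gives the comparability proved in \cite{BGS20}.

More generally, let $\X$ be tree-reduced with $\rho_{\lfloor p\rfloor}(s,t)$ comparable to $|t-s|^{1/p}$ for small $|t-s|$. Then $0<L_p(\X)<\infty$, whether or not $p$ is an integer. For the von Koch curve, Corollary \ref{cor:quasi} gives $0<L_p<\infty$ at $p=\log4/\log3$.
\end{example}

\begin{example}\label{ex:W}
Let $p>1$ and $f_t=\sum_{j\geqslant0}2^{-j/p}\cos(2\pi2^jt)$. This Weierstrass function is $1/p$-H\"older, so $\TV^\eps(f)\leqslant C\eps^{1-p}$. By Theorem \ref{thm:scalar}, the tree-reduced path $(t,f_t)$ has $L_p=0$.

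However, its upper local $p$-variation is positive. For $h=2^{-j-1}$, the Fourier coefficient at frequency $2^j$ gives $\int_0^1|f_{t+h}-f_t|^pdt\geqslant2h$. So some translate of the grid of spacing $h$ has $p$-variation sum at least $2-O(h)$. Hence no bound of the form $L_p\geqslant c\,\uV_p$ holds for $p>1$.
\end{example}

\begin{example}
For a continuous semimartingale $f$, one has $\eps\,\TV^\eps(f)\to\langle f\rangle_1$ almost surely \cite[Theorem 1]{LM13}. If its paths are $\alpha$-H\"older for all $\alpha<1/2$, as for Brownian motion, then almost surely
\[
\limsup_{n\to\infty}\,\log n\,\big((n/2)!\,\|\widehat X^n\|\big)^{2/n}=2\langle f\rangle_1.
\]
\end{example}

The following picture motivates Theorem \ref{thm:cover}. By (\ref{eq:local}), a piece of size $1/\lambda$ contributes a bounded amount to $\Theta(\lambda)$, so $\Theta(\lambda)$ is at most a multiple of the number of such pieces. These contributions can cancel when the path nearly retraces itself, as in Example \ref{ex:W}. A general lower bound must therefore allow the ruler to jump across narrow necks. The resulting count is essentially a distance inside a thin neighbourhood of the path, and a distance is the increment of a Lipschitz function. We shall estimate this increment as the integral of a bounded one-form.

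\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The upper estimate}

Take $q=p$. By the definition of $r$, any family of non-overlapping intervals $[s_i,t_i]$ of length at most $\delta$ satisfies
\begin{equation}\label{eq:rsum}
\sum_ir(s_i,t_i)^p\leqslant\uV_p^\delta.
\end{equation}
Fix a partition into $n$ such intervals. Chen's identity and (\ref{eq:local}) give $\Theta(\lambda)\leqslant Cn+C\lambda^p\,\uV_p^\delta$. Divide by $\lambda^p$, let $\lambda\to\infty$ and then let $\delta\to0$. By (\ref{eq:type}), we obtain $L_p(\X)\leqslant C\,\uV_p(\X)$.

\subsection{Unitary developments and the lower estimate}

\noindent\textbf{Organization of this subsection.} We first prove the Bernstein inequality. We then use it to cover $[0,1]$ by few intervals on which a prescribed family of unitary developments is close to the identity. Finally, we choose the family so that such intervals have short chords.

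\subsubsection{A Bernstein inequality for unitary developments}

Let $B=(B_1,\dots,B_d)$ be operators on a finite dimensional complex Hilbert space, and put $\|B\|\triangleq\max_j\|B_j\|$. The associated \textit{development} is the algebra homomorphism
\[
\Phi_B(g)\triangleq\sum_{w=j_1\cdots j_n}g^wB_{j_1}\cdots B_{j_n}.
\]
It satisfies $\|\Phi_B(g)\|\leqslant\|g\|_\lambda$ whenever $\|B\|\leqslant\lambda$. For a Lipschitz path $x$, the operator $U_t=\Phi_B(\XX_{0,t})$ solves $dU_t=\sum_jU_tB_j\,dx^j_t$ with $U_0=I$. It is unitary if the $B_j$ are skew-Hermitian. By (F2), the same is true for weakly geometric rough paths.

\begin{lem}\label{lem:bernstein}
Let $x$ be a Lipschitz path with growth function $\Theta$. Let the $B_j$ be skew-Hermitian with $\|B\|\leqslant\mu$, where $\mu>0$, and let $A_1,\dots,A_d$ be Hermitian. Then
\[
T\triangleq\sum_j\int_0^1U_tA_jU_t^{-1}dx_t^j\qquad\text{satisfies}\qquad\|T\|\leqslant\frac4\pi\,\frac{\|A\|}{\mu}\,\Theta(2\mu).
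\]
\end{lem}

\begin{proof}
By linearity we may assume $\|A\|=\mu$. Fix a unit vector $\psi$ and consider the entire function
\[
h(z)\triangleq\big\langle\Phi_{B+izA}(\XX_{0,1})\,U_1^{-1}\psi,\psi\big\rangle.
\]
Variation of constants gives $h(z)=1+iz\langle T\psi,\psi\rangle+O(z^2)$. For real $z$ the development is unitary, so $|h(z)|\leqslant1$. For $|z|\leqslant1$ we have $|h(z)|\leqslant e^{\Theta(2\mu)}$.

In the upper half of the unit disc, the harmonic measure of the semicircle seen from $iy$ is $\frac4\pi\arctan y$. The maximum principle for $\log|h|$, applied in both half discs, gives
\[
\log|h(\pm iy)|\leqslant\frac4\pi\,y\,\Theta(2\mu),\qquad0<y<1.
\]
Since $T$ is Hermitian, the left side is $\mp y\langle T\psi,\psi\rangle+O(y^2)$. Letting $y\to0$ proves the lemma.
\end{proof}

\subsubsection{An intermediate covering estimate}

Write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. It induces a bi-invariant Riemannian metric on the unitary group $U(n)$, with Laplacian $\Delta$. For each integer $k\geqslant1$ there is a constant $\gamma_{n,k}\geqslant1$ with the following property. For every $\eta\in(0,1]$ there is a smooth function $\psi$ on $U(n)$, supported in the ball of radius $\eta$ about $I$, with
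\begin{equation}\label{eq:bump}
\|\psi\|_{L^2}=1,\qquad\|(-\Delta)^{k/2}\psi\|_{L^2}\leqslant(\gamma_{n,k}/\eta)^k.
\end{equation}
Indeed, one rescales a fixed bump function in exponential coordinates and uses $\|(-\Delta)^{k/2}\psi\|^2\leqslant\|\psi\|\,\|\Delta^k\psi\|$.

\begin{defn}
Fix $k$. A \textit{detector} is a pair $(B,\eta)$, where $B$ is a non-zero $d$-tuple of skew-Hermitian $n\times n$ matrices and $\eta\in(0,1]$. Its \textit{cost} is $\gamma_{n,k}\max_j|B_j|/\eta$. An interval $[s,t]$ is \textit{undetected} by it if $|\Phi_B(\XX_{s,t})-I|\leqslant8\eta$.
\end{defn}

The next proposition is the heart of the proof. It is essential that its constant does not depend on the number of detectors.

\begin{prop}\label{prop:key}
Let $\X$ be a weakly geometric $q$-rough path and let $k\geqslant q$ be an integer. Let $(B^i,\eta_i)$ be finitely many detectors of total cost at most $\lambda$. Then $[0,1]$ can be covered by at most $C_k\Theta_k(\lambda)$ closed intervals, each of which is undetected by all of them. The constant $C_k$ depends only on $k$.
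\end{prop}

\begin{proof}
In the first three steps we assume that the path is a Lipschitz path $x$.

\textit{Step 1: a distance function.} Let $n_i$ be the size of the matrices $B^i_j$, and put $b_i\triangleq\max_j|B^i_j|$. On the compact group $G\triangleq\prod_iU(n_i)$ consider the bi-invariant geodesic metric
\[
D(u,v)\triangleq\max_i\,d_i(u_i,v_i)/\eta_i,
\]
where $d_i$ is the Riemannian distance on $U(n_i)$. Put $B_j\triangleq(B^i_j)_i$ and $U_t\triangleq(\Phi_{B^i}(\XX_{0,t}))_i\in G$. Let $\Omega_a$ be the open $a$-neighbourhood of the curve $\{U_t:0\leqslant t\leqslant1\}$. It is connected.

For $u\in\Omega_3$, let $F(u)$ be the infimum of the $D$-lengths of curves in $\Omega_3$ from $I$ to $u$. The function $F$ is locally $1$-Lipschitz, and
\begin{equation}\label{eq:F}
|F(u)-F(U_t)|\leqslant D(u,U_t)\qquad\text{whenever }D(u,U_t)<3.
\end{equation}
Put $N\triangleq\lfloor F(U_1)\rfloor+1$. Take a curve in $\Omega_3$ from $U_0=I$ to $U_1$ of length less than $N$, and cut it into $N$ pieces of length at most $1$. Replace each interior cut point by a point $U_t$ within distance $3$. This produces times $t_0=0,t_1,\dots,t_N=1$, not necessarily increasing, with
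\begin{equation}\label{eq:chain}
D(U_{t_{l-1}},U_{t_l})\leqslant7,\qquad1\leqslant l\leqslant N.
\end{equation}
It remains to bound $F(U_1)$.

\textit{Step 2: the distance as a derivative.} Let $\mathcal B_j$ be the left-invariant vector field on $G$ generated by $B_j$. Choose a smooth probability density $\chi$ supported in $\{D(\cdot,I)\leqslant1\}$, and define
\[
\widetilde F(u)\triangleq\int_GF(vu)\chi(v)\,dv,\qquad u\in\Omega_2.
\]
This function is smooth, and $|\mathcal B_j\widetilde F|\leqslant\max_ib_i/\eta_i\leqslant\lambda$. Let $a_j$ be equal to $\mathcal B_j\widetilde F$ on $\Omega_2$ and to zero elsewhere. Let $A_j$ be the operator of multiplication by $a_j$ on $L^2(G)$, so that $\|A\|\leqslant\lambda$.

Let $R(v)f(u)\triangleq f(uv)$ be the right regular representation. The bounded Hermitian operator
\[
T\triangleq\sum_j\int_0^1R(U_t)A_jR(U_t)^{-1}dx^j_t
\]
is multiplication by the function $u\mapsto\sum_j\int_0^1a_j(uU_t)\,dx^j_t$. If $D(u,I)\leqslant1$, then the curve $uU_t$ stays in $\Omega_2$. By the chain rule and (\ref{eq:F}), the value of this function at $u$ is then
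\[
\widetilde F(uU_1)-\widetilde F(u)\geqslant F(U_1)-4.
\]
Let $\psi\triangleq\bigotimes_i\psi_i$, where $\psi_i$ is given by (\ref{eq:bump}) for $n_i$ and $\eta_i$. This is a unit vector supported in $\{D(\cdot,I)\leqslant1\}$. Therefore
\begin{equation}\label{eq:below}
F(U_1)\leqslant4+\langle T\psi,\psi\rangle.
\end{equation}

\textit{Step 3: frequency decomposition.} Let $\Delta_i$ be the Laplacian of the $i$-th factor, and put $\Lambda\triangleq\sum_ib_i(-\Delta_i)^{1/2}$. The summands commute. Their joint spectral measure in the state $\psi$ is a probability measure, and Minkowski's inequality in $L^{2k}$ of this measure gives
\[
\|\Lambda^k\psi\|^{1/k}\leqslant\sum_ib_i\|(-\Delta_i)^{k/2}\psi_i\|^{1/k}\leqslant\sum_i\gamma_{n_i,k}\,b_i/\eta_i\leqslant\lambda.
\]
For $\nu\geqslant0$ let $P_\nu$ be the spectral projection of $\Lambda$ onto $[0,2^\nu\lambda]$. Then
\begin{equation}\label{eq:tail}
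\|\psi-P_\nu\psi\|\leqslant2^{-k\nu}.
\end{equation}

The projection $P_\nu$ has finite rank and commutes with $R$. Its range is an orthogonal sum of $R$-invariant joint eigenspaces, on each of which $-\Delta_i=\mu_i^2$ with $\mu_i\geqslant0$ and $\sum_ib_i\mu_i\leqslant2^\nu\lambda$. Now $\Delta_i$ is the sum of the squares of the left-invariant fields of any orthonormal basis. So on such an eigenspace, the field generated by $B^i_j$ has norm at most $b_i\mu_i$. Consequently, on the range of $P_\nu$ the operators $\mathcal B_j$ are skew-Hermitian of norm at most $2^\nu\lambda$, and the corresponding development of $x$ is $R(U_t)$.

We apply Lemma \ref{lem:bernstein} on this range, with $\mu=2^\nu\lambda$ and the Hermitian operators $P_\nu A_jP_\nu$. This gives
\[
\|P_\nu TP_\nu\|\leqslant\frac4\pi\,2^{-\nu}\,\Theta(2^{\nu+1}\lambda).
\]
For $\nu\geqslant1$, (\ref{eq:tail}) yields
\[
\big|\langle TP_\nu\psi,P_\nu\psi\rangle-\langle TP_{\nu-1}\psi,P_{\nu-1}\psi\rangle\big|\leqslant2\cdot2^{-k(\nu-1)}\,\|P_\nu TP_\nu\|.
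\]
Since $T$ is bounded and $P_\nu\psi\to\psi$, we may sum over $\nu$. Together with (\ref{eq:below}), we obtain
\begin{equation}\label{eq:N}
N\leqslant C_k\sum_{\nu\geqslant0}2^{-(k+1)\nu}\big(1+\Theta(2^{\nu+1}\lambda)\big).
\end{equation}

\textit{Step 4: rough paths.} Apply the above to the Lipschitz approximations in (F2). By (\ref{eq:Lyons}), their signatures converge to $\XX_{s,t}$ in every norm $\|\cdot\|_\mu$, uniformly in $s,t$. By (\ref{eq:local}), their growth functions are uniformly bounded by a multiple of $1+\mu^q$. Since $k\geqslant q$, dominated convergence shows that the right side of (\ref{eq:N}) converges to the same expression for $\X$. That expression is at most $C_k\Theta_k(\lambda)$, with a larger $C_k$.

Choose an approximation for which $N\leqslant2C_k\Theta_k(\lambda)$ and whose $i$-th development is uniformly within $\eta_i/2$ of that of $\X$, for every $i$. By (\ref{eq:chain}), the developments of $\X$ satisfy
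\[
|\Phi_{B^i}(\XX_{0,t_l})-\Phi_{B^i}(\XX_{0,t_{l-1}})|\leqslant8\eta_i\qquad\text{for all }i,l.
\]
By unitarity, the closed interval with endpoints $t_{l-1}$ and $t_l$ is undetected. These $N$ intervals cover $[0,1]$, because $t_0=0$ and $t_N=1$.
\end{proof}

\subsubsection{The main lower estimate}

We need a unitary development that sees the first $n$ levels of the signature.

\begin{lem}\label{lem:faithful}
For each $n\geqslant1$ there are a tuple $B$ of skew-Hermitian matrices, depending only on $d,n$, and a constant $C=C(d,n,q)$ such that
\[
\sum_{l=1}^nz^l\|X^l_{s,t}\|\leqslant C\Big(|\Phi_{zB}(\XX_{s,t})-I|+\big(z\,r(s,t)\big)^{n+1}\Big)
\]
whenever $z>0$ and $4C_q\,z\,r(s,t)\leqslant1$.
\end{lem}

\begin{proof}
Take the Hilbert space whose orthonormal basis consists of the words of length at most $n$. Let $S_j$ prefix the letter $j$ to words of length less than $n$, and let it annihilate words of length $n$. Put $B_j\triangleq S_j-S_j^*$, so that $\|B\|\leqslant2$.

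For $l\leqslant n$, the operator $B_{j_1}\cdots B_{j_l}$ sends the empty word to $j_1\cdots j_l$ plus a combination of shorter words. Hence $\Phi_B$ is injective on tensors of degree at most $n$, and is bounded below on this finite dimensional space. Apply this to $\sum_{l=1}^nz^lX^l_{s,t}$. By (\ref{eq:Lyons}), the levels $l>n$ contribute at most $C(z\,r(s,t))^{n+1}$ to $\Phi_{zB}(\XX_{s,t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We use three kinds of detectors.

\textit{I. A detector for long intervals.} Let $t-s\geqslant\delta$. Since $\X$ is tree-reduced, $X^n_{s,t}\neq0$ for some $n\geqslant1$. By Lemma \ref{lem:faithful}, $\Phi_{zB}(\XX_{s,t})\neq I$ for small $z$. The same then holds for nearby pairs $(s,t)$. By compactness, a finite direct sum of such developments stays at a positive distance from $I$ on the whole set $\{t-s\geqslant\delta\}$. With a small enough $\eta$, we obtain a detector whose undetected intervals all have length less than $\delta$. Its cost does not depend on $\eps$, so it is at most $1/\eps$ for small $\eps$.

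\textit{II. A detector for the first level.} Choose $\theta>0$ with $\theta\|X^1_{s,t}\|\leqslant1$ for all $s,t$. Take $B_j=\sqrt{-1}\,\theta E_{jj}$, where $E_{jj}$ is the $j$-th diagonal matrix unit of size $d$, and take $\eta=\theta\eps$. The cost is $\gamma_{d,k}/\eps$. The development is diagonal, and its phases are the coordinates of $\theta X^1_{s,t}$. So an undetected interval satisfies $\|X^1_{s,t}\|\leqslant16d\,\eps$.

\textit{III. Detectors for the higher levels.} Choose $\kappa\in(0,1)$, and then an integer $n\geqslant m$, such that
\[
\frac{1-\kappa^2}{m}-\kappa\geqslant\beta,\qquad\kappa(n+1)\geqslant1.
\]
Let $B$ be given by Lemma \ref{lem:faithful}. We use the detectors $(z_iB,\eta_i)$ with
\[
z_i\triangleq2^{-i}/\eps,\qquad\eta_i\triangleq2^{-(1-\kappa)i},\qquad0\leqslant i\leqslant J,
\]
where $J$ is so large that $2^J\geqslant4C_q(r(0,1)/\eps)^{1+\kappa}$. Their total cost is at most $C\sum_i2^{-\kappa i}/\eps\leqslant C/\eps$, independently of $J$.

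Let $[s,t]$ be undetected by all of these, and write $r=r(s,t)$ and $M=r/\eps$. We claim that
\begin{equation}\label{eq:chord}
\rho_m(s,t)\leqslant C\eps^\beta r^{1-\beta}.
\end{equation}
If $M\leqslant1$, this follows from $\rho_m(s,t)\leqslant Cr$. If $M>1$, let $i\leqslant J$ be the least integer with $2^i\geqslant4C_qM^{1+\kappa}$. Then
\[
4C_qz_ir\leqslant M^{-\kappa},\qquad\eta_i\leqslant M^{-(1-\kappa^2)},\qquad z_i^{-1}\leqslant8C_q\,\eps M^{1+\kappa}.
\]
For $l\leqslant m$, Lemma \ref{lem:faithful} gives
\[
z_i^l\|X^l_{s,t}\|\leqslant C\big(M^{-(1-\kappa^2)}+M^{-\kappa(n+1)}\big)\leqslant CM^{-(1-\kappa^2)}.
\]
Therefore
\[
\|X^l_{s,t}\|^{1/l}\leqslant C\eps M^{1+\kappa-(1-\kappa^2)/m}\leqslant C\eps M^{1-\beta},
\]
which is (\ref{eq:chord}).

For small $\eps$, the total cost of I, II and III is at most $C/\eps$, where $C$ depends only on $d,m,k,\beta$. Proposition \ref{prop:key} provides a cover by at most $C_k\Theta_k(C/\eps)\leqslant C'\Theta_k(1/\eps)$ undetected intervals. Replacing $\eps$ by a fixed small multiple of itself removes the constants in II and in (\ref{eq:chord}).
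\end{proof}

\begin{proof}[Proof of the lower estimates in Theorem \ref{thm:main}]
Take $q=p$ and $k=\lceil p\rceil$. Fix $L>L_p(\X)$ and $\delta>0$. By (\ref{eq:type}), $\Theta_k(\lambda)\leqslant L\lambda^p$ for all large $\lambda$. So for small $\eps$, Theorem \ref{thm:cover} gives a cover by $N\leqslant CL\eps^{-p}$ intervals $[s_i,t_i]$.

Pass to a minimal subcover and order it from left to right. The odd-numbered intervals are then pairwise disjoint, and so are the even-numbered ones. By Lemma \ref{lem:cover},
\begin{equation}\label{eq:final}
\lV_{p,m}\leqslant\sum_i\rho_m(s_i,t_i)^p+2\big(\lV_{p,m}-\lV^\delta_{p,m}\big).
\end{equation}
If $m=1$, the sum is at most $N\eps^p\leqslant CL$. If $m\geqslant2$, H\"older's inequality and (\ref{eq:rsum}) bound it by
\[
\eps^{p\beta}\sum_ir(s_i,t_i)^{p(1-\beta)}\leqslant(N\eps^p)^\beta\big(2\uV_p^\delta\big)^{1-\beta}\leqslant CL^\beta\big(\uV_p^\delta\big)^{1-\beta}.
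\]
Now let $\delta\downarrow0$ and $L\downarrow L_p(\X)$ in (\ref{eq:final}).
\end{proof}

\subsubsection{Curves of bounded turning}

\begin{proof}[Proof of Theorem \ref{thm:turning}]
The upper bound follows from Chen's identity and (\ref{eq:local}). Since $r^q$ is continuous and superadditive, we also have
\begin{equation}\label{eq:doubling}
N(\eps/M)\leqslant2M^qN(\eps),\qquad M\geqslant1.
\end{equation}

Apply Theorem \ref{thm:cover} with $\beta=1/(2m)$ and $k=\lfloor q\rfloor+1$. Each interval of the cover satisfies $r\leqslant K\eps^\beta r^{1-\beta}$, that is, $r\leqslant K^{1/\beta}\eps$. Hence $N(1/\lambda)\leqslant C_1\Theta_k(\lambda)$ for large $\lambda$.

For $\mu\geqslant\lambda$, the upper bound and (\ref{eq:doubling}) give $1+\Theta(\mu)\leqslant C_2(\mu/\lambda)^qN(1/\lambda)$. Thus for every $M\geqslant1$,
\[
\Theta_k(\lambda)\leqslant\max\big\{1+\Theta(M\lambda),\ C_2M^{q-k}N(1/\lambda)\big\}.
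\]
Choose $M$ with $C_1C_2M^{q-k}<1$. Then $N(1/\lambda)\leqslant C_1(1+\Theta(M\lambda))$ for large $\lambda$. The lower bound follows from (\ref{eq:doubling}), since $N(\eps)\to\infty$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quasi}]
We first recall why the image $\Gamma$ is porous. Put $\eta=1/(20K)$. We claim that every circle of radius $\ell$ contains a point at distance at least $\eta\ell$ from $\Gamma$.

Otherwise, choose points $y_i$ around the circle, spaced at most $\eta\ell$ apart, and points $x_i\in\Gamma$ with $|x_i-y_i|<\eta\ell$. The subarc from $x_i$ to $x_{i+1}$ lies within $4K\eta\ell=\ell/5$ of $y_i$. These subarcs form a loop which avoids the centre and winds once around it. This is impossible, because the image of the loop is a subarc of $\Gamma$, hence contractible.

So there is an integer $b=b(K)\geqslant2$ such that, whenever a square is divided into $b^2$ equal squares, one of them misses $\Gamma$. Iterating, a subset of $\Gamma$ of diameter $\ell$ is covered by at most $C(\ell/\eps)^\sigma$ sets of diameter $\eps\leqslant\ell$, where $\sigma=\log(b^2-1)/\log b\in(1,2)$.

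Consider non-overlapping subarcs of diameter at least $\eps$. By the quasi-arc condition, their initial points are $\eps/K$-separated. So a subarc of diameter $\ell$ contains at most $C(\ell/\eps)^\sigma$ of them. Fix $q\in(\sigma,2)$ and sum over dyadic $\eps$. This gives
\[
r(s,t)\leqslant C\,\mathrm{diam}\,\gamma([s,t])\leqslant C\rho_1(s,t).
\]
An injective path is tree-reduced, so Theorem \ref{thm:turning} applies.

Finally, $N(\eps)$ is comparable to the least number of discs of radius $\eps$ covering $\Gamma$. One inequality is clear. For the other, cut the arc successively into pieces of size exactly $\eps$, apart from the last one. These pieces have diameter at least $c\eps$, so their initial points are $c\eps/K$-separated. The covering number is in turn comparable to $\eps^{-2}\mathrm{Area}(\Gamma_\eps)$. The remaining assertions follow from (\ref{eq:type}).
\end{proof}

\section{The case of time-augmented paths: proofs of Theorems \ref{thm:index} and \ref{thm:scalar}}\label{sec:time}

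Denote the time coordinate by the letter $0$. Let $\Sigma_n\triangleq\{0<t_1<\cdots<t_n<1\}$, with the conventions $t_0=0$ and $t_{n+1}=1$. Every word in the letters $0,\dots,d$ is uniquely of the form $w_00w_1\cdots0w_n$, where the $w_i$ are possibly empty words in $1,\dots,d$. We have
\begin{equation}\label{eq:aug}
\widehat X^{w_00w_1\cdots0w_n}_{0,1}=\int_{\Sigma_n}\prod_{i=0}^nX^{w_i}_{t_i,t_{i+1}}\,dt_1\cdots dt_n.
\end{equation}
For Lipschitz paths this is Fubini's theorem, and the general case follows from (F2). Since $dt$ is a positive measure, cancellation can be avoided altogether.

\begin{lem}\label{lem:positive}
For each $m\geqslant1$ there is $c_0=c_0(d,m)>0$ such that for all $\lambda>0$,
\[
\sum_{n\geqslant0}\lambda^nc_0^{n+1}\int_{\Sigma_n}\exp\Big(\frac\lambda d\sum_{i=0}^n\rho_m(t_i,t_{i+1})\Big)dt
\leqslant e^{\widehat\Theta(\lambda)}\leqslant
\sum_{n\geqslant0}\lambda^n\int_{\Sigma_n}\prod_{i=0}^n\|\XX_{t_i,t_{i+1}}\|_\lambda\,dt.
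\]
\end{lem}

\begin{proof}
The upper bound is immediate from (\ref{eq:aug}). For a word $u$ of length $l\geqslant1$ and $g=\XX_{s,t}$, put
\[
\phi_u(g)\triangleq\sum_{j\geqslant0}\frac{\lambda^{2jl}}{(2jl)!}(g^u)^{2j}.
\]
By the shuffle identity, $(g^u)^{2j}$ is a sum of at most $(2jl)!$ coefficients of $g$ of degree $2jl$. Hence $\phi_u(g)=\sum_w\phi_u^wg^w$, where the numbers $\phi_u^w$ do not depend on $g$ and satisfy $|\phi_u^w|\leqslant\lambda^{|w|}$.

For $x\geqslant0$, the series $\sum_jx^{2jl}/(2jl)!$ is at least $1$, and it is asymptotic to $e^x/(2l)$ as $x\to\infty$. So $\phi_u(g)\geqslant c\exp(\lambda|g^u|^{1/l})$, with $c$ depending only on $l$.

Let $\phi$ be the average of $\phi_u$ over all non-empty words of length at most $m$. One of these words satisfies $|g^u|^{1/|u|}\geqslant\rho_m(s,t)/d$. Therefore $\phi(\XX_{s,t})\geqslant c_0\exp(\lambda\rho_m(s,t)/d)$, while $|\phi^w|\leqslant\lambda^{|w|}$. By (\ref{eq:aug}),
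\[
\sum_n\lambda^n\int_{\Sigma_n}\prod_{i=0}^n\phi(\XX_{t_i,t_{i+1}})\,dt
=\sum_n\sum_{w_0,\dots,w_n}\lambda^n\phi^{w_0}\cdots\phi^{w_n}\widehat X_{0,1}^{w_00\cdots0w_n}\leqslant e^{\widehat\Theta(\lambda)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Write $\rho=\rho_{\lfloor q\rfloor}$, and let $p_*\leqslant q$ be the infimum in the statement.

Suppose that the $p$-variation sums of $\rho$ are bounded for some $p\in[1,q]$. By the uniqueness in (F1), $\XX$ is the extension of a $p$-rough path. So (\ref{eq:local}) holds with $p$ in place of $q$. By superadditivity, the upper bound in Lemma \ref{lem:positive} gives $\widehat\Theta(\lambda)\leqslant C(1+\lambda+\lambda^p)$. Hence $\mathrm{ord}(\widehat\X)\leqslant p_*$.

For the converse, let $\lambda$ be large and put
\[
\eps\triangleq d(q+1)\frac{\log\lambda}{\lambda},\qquad h\triangleq\lambda^{-q}.
\]
Set $\tau_0=0$, and let $\tau_i$ be the first time after $\tau_{i-1}$ at which $\rho(\tau_{i-1},\tau_i)=\eps$. Let $\tau_1,\dots,\tau_n$ be all such times in $(0,1]$, and write $n=n(\eps)$. The H\"older condition gives $\tau_i-\tau_{i-1}\geqslant(\eps/H)^q>h$.

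In the lower bound of Lemma \ref{lem:positive}, keep only the $n$-th term and restrict each $t_i$ to $[\tau_i-h,\tau_i]$. Then $\rho(t_{i-1},t_i)\geqslant\eps-2H/\lambda$ for $1\leqslant i\leqslant n$. Consequently
\[
\widehat\Theta(\lambda)\geqslant\log c_0+n\Big(\log(c_0\lambda h)+\frac{\lambda\eps-2H}{d}\Big)\geqslant\log c_0+n(2\log\lambda-C).
\]

Now let $p>\mathrm{ord}(\widehat\X)$. Note that $p>1$, since $\|\widehat X^j\|\geqslant1/j!$ for all $j$. The last inequality and (\ref{eq:type}) give $n(\eps)\leqslant C(\eps^{-1}\log\eps^{-1})^p$ for small $\eps$. An interval $[s,t]$ with $\rho(s,t)>2\eps$ contains one of $\tau_1,\dots,\tau_n$ in its interior. So any partition has at most $n(\eps)$ such intervals. Summing over dyadic $\eps$ shows that the $p'$-variation sums are bounded for every $p'>p$. Thus $p_*\leqslant\mathrm{ord}(\widehat\X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
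Here $d=m=1$ and $\|\XX_{s,t}\|_\lambda=e^{\lambda|f_t-f_s|}$. For $a>0$ put $\eps\triangleq a\log\lambda/\lambda$.

\textit{Upper bound.} On $\Sigma_n$ we have $\sum_{i=0}^n|f_{t_{i+1}}-f_{t_i}|\leqslant\TV^\eps(f)+(n+1)\eps$. Since $\Sigma_n$ has volume $1/n!$, Lemma \ref{lem:positive} gives
\begin{equation}\label{eq:TVup}
\widehat\Theta(\lambda)\leqslant\lambda\TV^\eps(f)+\lambda^{1+a}+a\log\lambda.
\end{equation}

\textit{Lower bound.} We first observe that $\TV^\eps(f)$ is the supremum of $\sum_{i=1}^n(|f_{\tau_i}-f_{\tau_{i-1}}|-\eps)$ over sequences $\tau_0<\cdots<\tau_n$ in $[0,1]$ all of whose increments exceed $\eps$ in absolute value. To see this, keep only the contributing intervals of a partition, and remove the gaps between them one at a time. Let $[s,t]$ and $[s',t']$ be neighbours with $t<s'$, and suppose by symmetry that $f_t>f_s$.
\begin{itemize}
\item If $f_{t'}<f_{s'}$, use as common endpoint whichever of $t,s'$ gives the larger value of $f$.
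\item If $f_{t'}>f_{s'}$ and $f_{s'}\geqslant f_t-\eps$, replace the two intervals by $[s,t']$.
\item If $f_{t'}>f_{s'}$ and $f_{s'}<f_t-\eps$, add the interval $[t,s']$.
\end{itemize}
In each case the sum does not decrease, and all increments still exceed $\eps$ in absolute value.

Let $a>p-1$ and choose $q\in(p,a+1)$. Let $H$ be the $1/q$-H\"older constant of $f$, and put $h=\lambda^{-q}$. For large $\lambda$, any sequence as above has gaps $\tau_i-\tau_{i-1}>2h$. In Lemma \ref{lem:positive}, keep the term with $n+1$ variables, and restrict them to lie within $h$ of $\tau_0,\dots,\tau_n$ respectively. We obtain
\[
\widehat\Theta(\lambda)\geqslant\lambda\sum_{i=1}^n|f_{\tau_i}-f_{\tau_{i-1}}|-(n+1)\big((q-1)\log\lambda+C\big)-C,
\]
with $C$ independent of $\lambda$ and of the sequence. Since $q-1<a$, it follows that for large $\lambda$,
\begin{equation}\label{eq:TVlow}
\widehat\Theta(\lambda)\geqslant\lambda\TV^\eps(f)-a\log\lambda-C.
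\end{equation}

\textit{Conclusion.} We have $\lambda^{-p}(\log\lambda)^{p-1}\cdot\lambda\TV^\eps(f)=a^{1-p}\eps^{p-1}\TV^\eps(f)$. Use (\ref{eq:TVup}) with $a\uparrow p-1$ and (\ref{eq:TVlow}) with $a\downarrow p-1$. This gives
\[
\limsup_{\lambda\to\infty}\lambda^{-p}(\log\lambda)^{p-1}\widehat\Theta(\lambda)=(p-1)^{1-p}\limsup_{\eps\to0}\eps^{p-1}\TV^\eps(f).
\]
The theorem follows from Lemma \ref{lem:type} with $b=p-1$.
\end{proof}

\appendix
\section{Some properties of growth functions and local variation}

The first lemma is a case of the classical formula for the type of an entire function (cf.\ \cite[Chapter I]{Levin80}).

\begin{lem}\label{lem:type}
Let $\sum_na_n\lambda^n$ be entire, with $a_0=1$ and $a_n\geqslant0$, and let $\Theta(\lambda)$ be its logarithm. For $p>0$ and $b\geqslant0$,
\[
\limsup_{\lambda\to\infty}\lambda^{-p}(p\log\lambda)^b\,\Theta(\lambda)=\limsup_{n\to\infty}\,(\log n)^b\big((n/p)!\,a_n\big)^{p/n}.
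\]
\end{lem}

\begin{proof}
Suppose that $\sigma$ exceeds the left side. Use $a_n\leqslant\lambda^{-n}e^{\Theta(\lambda)}$ with $\lambda^p=n(\log n)^b/(p\sigma)$. Since $p\log\lambda\sim\log n$, we have $\Theta(\lambda)\leqslant(1+o(1))n/p$. Hence
\[
a_n^{p/n}\leqslant(1+o(1))\frac{ep\sigma}{n(\log n)^b}.
\]
As $((n/p)!)^{p/n}\sim n/(ep)$, the right side is at most $\sigma$.

Suppose that $\sigma$ exceeds the right side, and fix $\eta\in(0,1)$. The terms with $n\leqslant\lambda^{p(1-\eta)}$ sum to at most $\exp(C\lambda^{p(1-\eta)}\log\lambda)$. For large $\lambda$, the other terms sum to at most $\sum_nx^{n/p}/(n/p)!$, where $x=\sigma\lambda^p/((1-\eta)p\log\lambda)^b$. By (\ref{eq:ML}), which holds for every $q>0$, the left side is at most $\sigma(1-\eta)^{-b}$. Let $\eta\to0$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\X$ be a $p$-rough path. Suppose that $[0,1]$ is covered by two finite families, each consisting of pairwise disjoint closed intervals of length at most $\delta$. Then (\ref{eq:final}) holds, where the sum runs over both families.
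\end{lem}

\begin{proof}
For a closed interval $I=[s,t]$, write $\rho(I)=\rho_m(s,t)$. Define $v^\delta(I)$ and $v(I)$ in the same way as $\lV^\delta_{p,m}$ and $\lV_{p,m}$, using partitions of $I$. If $I$ is cut into two intervals $I',I''$, then inserting the cut point into a partition shows that
\[
v^\delta(I)\leqslant v^\delta(I')+v^\delta(I'')\leqslant v^\delta(I)+2\sup_{|J|\leqslant\delta}\rho(J)^p.
\]
The last term tends to zero with $\delta$, so $v$ is additive.

Let $I_1,\dots,I_n$ be one of the two families, and let $J_1,J_2,\dots$ be the closures of the complementary intervals. Since $v^\delta\leqslant v$,
\[
\lV^\delta_{p,m}\leqslant\sum_i\rho(I_i)^p+\sum_jv(J_j)=\sum_i\rho(I_i)^p+\lV_{p,m}-\sum_iv(I_i).
\]
Add these inequalities for the two families. Since the intervals cover $[0,1]$ and $v$ is additive and non-negative, the sum of all the $v(I_i)$ is at least $\lV_{p,m}$. This gives (\ref{eq:final}).
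\end{proof}

\end{document}
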